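# Non-commutative amoebas in reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhalkin and Shkolnikov described tropical limits of amoebas of curves in PSL₂(ℂ) by floor diagrams. We prove a structure theorem, with balancing and phases, for subvarieties of any dimension in any connected reductive group. We determine exactly which sets are limits of curves in PSL₂(ℂ), and which are limits of hypersurfaces in any semisimple group. We also extend and sharpen their convexity theorem.

## 1. Results

Let $G$ be a connected complex reductive group, $K$ a maximal compact subgroup, and $\mathfrak p=i\operatorname{Lie}K$. Identify $\mathfrak p$ with the symmetric space $G/K$ by the exponential map. Fix positive numbers $s_n\to\infty$. For $\xi\in\mathfrak p$ and $k\in K$ put
$$\kappa(e^\xi k)=\xi,\qquad H_n(e^\xi k)=e^{\xi/s_n}k .$$
The *amoeba* of $V\subset G$ is $\kappa(V)$. The *tropical limit* of a sequence $V_n$ is $\Theta=\lim\kappa(V_n)/s_n$. Its *phase limit* is $\Psi=\lim H_n(V_n)$.

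Limits of closed sets are taken in the sense of Kuratowski. This topology is compact and metrizable, so both limits exist along a subsequence, and then $\Theta=\kappa(\Psi)$.

### Previous work

- Mikhalkin and Shkolnikov [MS] treat $G=\mathrm{PSL}_2$, where $G/K=\mathbb H^3$. Tropical limits of curves of fixed degree are unions of concentric spheres and radial segments, governed by floor diagrams. The amoeba of an algebraic surface has convex complement.
- Petrov and Shkolnikov [PS] show that tropical limits of analytic surfaces in $\mathrm{SL}_2$ are the complements of open balls centred at $0$. They leave three problems open. Which sets are limits of curves? Is the complement of the amoeba of an analytic surface connected? Is there a theorem for reductive groups containing both theirs and Kapranov's?
- Benguş-Lasnier and Shkolnikov [BS] describe phase tropicalizations in $\mathrm{SL}_2$ over Hahn series. They explain why their method does not directly reach $\mathrm{SL}_3$.
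- In higher semisimple rank, the results I know concern only the coarser projection to the Weyl chamber. For constant families there are a fan structure [TV], balancing for curves [Co], and convexity and convergence for hypersurfaces in $\mathrm{GL}_n$ [DK].

Theorem A below removes the restrictions on the group and the dimension. Theorems B, C and D answer the three problems of [PS].

### Floor complexes

Let $\mathfrak a=X_*(T)\otimes\mathbb R\subset\mathfrak p$ come from a maximal torus $T$, and let $\mathfrak a^+$ be the closed dominant chamber. Write $\xi^+\in\mathfrak a^+$ for the $K$-conjugate of $\xi\in\mathfrak p$.

Let $\pi_\lambda$ be the irreducible representation of highest weight $\lambda$, with a $K$-invariant Hermitian product. The number $\lambda(\xi^+)$ is the top eigenvalue of $d\pi_\lambda(\xi)$. Hence it is convex in $\xi$, and $\|\pi_\lambda(g)\|=e^{\lambda(\kappa(g)^+)}$.

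Choose generators $\lambda_1,\dots,\lambda_N$ of the monoid of dominant weights, with representations $(\pi_i,E_i)$. They embed $G$ as a closed subvariety of $A=\bigoplus\operatorname{End}E_i$, where we measure degrees. They also embed $\mathfrak a$ in $\mathbb R^N$, with $\mathfrak a\cap\mathbb Z^N=X_*(T)$. The group $G$ lies in the total space of the principal bundle
$$q:A^\circ=\prod(\operatorname{End}E_i\smallsetminus0)\longrightarrow\mathbf P=\prod\mathbb P(\operatorname{End}E_i)$$
with structure group $\mathbb T=\mathbb G_m^N$.

For $a\in\mathfrak a^+$, let $\Pi_i^a$ be the orthogonal projector onto the top eigenspace of $d\pi_i(a)$. Let $K_a$ be the centralizer of $a$ in $K$, and $P_a$ the standard parabolic subgroup with $G/P_a=K/K_a$. Let $Y_a\subset\mathbf P$ be the closure of the set of points
$$q\big((\pi_i(g)\Pi_i^a\pi_i(h))_i\big),\qquad g,h\in G .$$

Sending such a point to $gP_a$ extends to a morphism $p_a:Y_a\to G/P_a$. Indeed, for each simple root $\alpha$, some $\lambda_i$ pairs nontrivially with $\alpha^\vee$ and with no other simple coroot. If $\alpha(a)>0$, the $i$-th matrix has rank one on all of $Y_a$. The images of these rank one matrices are the Plücker coordinates of $p_a$.

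These objects depend only on the open face of $\mathfrak a^+$ containing $a$. For a polyhedron $\sigma\subset\mathfrak a^+$ we write $Y_\sigma,p_\sigma$, and so on, using any $a$ in its relative interior $\sigma^\circ$. If $\tau$ is a face of $\sigma$, then $Y_\sigma\subset Y_\tau$, and $p_\tau|_{Y_\sigma}$ is $p_\sigma$ followed by $G/P_\sigma\to G/P_\tau$.

**Definition.** An *$m$-dimensional floor complex* is a finite polyhedral complex $\mathcal C$ in $\mathfrak a^+$ with rational slopes, together with an effective algebraic cycle $W_\sigma$ on $Y_\sigma$ of dimension $m-\dim\sigma$ for each cell $\sigma$. The cycles may be zero. For every cell $\tau$ we require two conditions.

1. The set $S_\tau=\bigcup_{\sigma\supseteq\tau}|W_\sigma|$ is nonempty.
2. For every $\chi\in\mathbb Z^N$ that is constant on $\tau$ as a linear form,
$$\sum_{\sigma\supset\tau,\ \dim\sigma=\dim\tau+1}\chi(u_{\sigma/\tau})\,[W_\sigma]=c_1(\mathcal O_{\mathbf P}(\chi))\cap[W_\tau]\quad\text{in }H_*(S_\tau;\mathbb R).\tag{1}$$

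Here $u_{\sigma/\tau}$ is the primitive lattice vector, modulo the directions of $\tau$, pointing into $\sigma$.

**Theorem A.** *Let $V_n\subset G$ be closed algebraic sets of pure dimension $m$ and bounded degree, with limits $\Theta$ and $\Psi$. There is an $m$-dimensional floor complex, possibly empty, such that*
$$\Theta=\bigcup_{\sigma\in\mathcal C}\{\operatorname{Ad}(k)a:\ a\in\sigma,\ k\in K,\ kP_\sigma\in p_\sigma(|W_\sigma|)\},$$
$$\Psi=\bigsqcup_{\sigma\in\mathcal C}\{ke^al:\ a\in\sigma^\circ,\ [k,l]\in\Phi_\sigma\}.$$
*Each $\Phi_\sigma\subset K\times_{K_\sigma}K$ is a compact semialgebraic set of dimension at most $2m-\dim\sigma$. The number of cells is bounded in terms of $G$ and the degree.*

For a torus, $\mathbf P$ is a point and (1) is the classical balancing condition.

For $\mathrm{PSL}_2$, take $\lambda_1$ to be the positive root. Then $Y_0=\mathbb P^3$, and $\mathcal O_{\mathbf P}(1)$ restricts to $\mathcal O_{\mathbb P^3}(2)$. For $a>0$, $Y_a$ is the quadric $Q=\{\det=0\}$. When $m=1$, condition (1) on each component of $S_\tau$ is the relation $\operatorname{div}=2(d_++d_-)$, or $\operatorname{div}=2\delta$, of [MS]. That paper also tracks points on the absolute and a finer convergence of annuli, which we do not address.

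**Theorem B.** *Let $G=\mathrm{PSL}_2$. A nonempty set $\Theta\subset\mathbb H^3$ is a tropical limit of curves of bounded degree if and only if:*

1. *it is a finite union of spheres centred at $0$ and closed radial segments or rays;*
2. *every point of $\Theta$ is joined to infinity by a path in $\Theta$ along which the distance to $0$ does not decrease.*

*Irreducible rational curves suffice.*

This classifies the limit sets. It does not prescribe the degree or the weights.

Below, a *hypersurface* is a closed complex analytic hypersurface, possibly empty.

**Theorem C.**

(a) *Every component of the complement of the amoeba of a hypersurface is geodesically convex. If $G$ is semisimple, there is at most one component.*

(b) *Let $G$ be semisimple. An open set $\Omega\subset G/K$ is the complement of a limit of unrescaled amoebas of hypersurfaces if and only if it is connected (or empty) and $\kappa^{-1}(\Omega)$ is Stein. Algebraic hypersurfaces suffice.*

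(c) *A connected open set in $\mathbb H^3$ with $C^2$ boundary satisfies (b) if and only if its principal curvatures satisfy $k_1,k_2>0$ and $k_1k_2\ge1$.*

Thus the convexity in [MS] improves to a sharp curvature bound. For example, a half-space cannot even be approximated by complements of amoebas.

**Theorem D.**

(a) *A tropical limit of hypersurfaces is $\operatorname{Ad}K$-invariant. The components of its complement are convex in the vector space $\mathfrak p$.*

(b) *Let $V_n$ be the zero set of $f_n(g)=\sum_\lambda\operatorname{tr}(M_{n,\lambda}\pi_\lambda(g))$, where $\lambda$ runs over a fixed finite set. Suppose the limits $c_\lambda=\lim s_n^{-1}\log\|M_{n,\lambda}\|\in[-\infty,\infty)$ exist and are not all $-\infty$. Then $\Theta$ exists. A point $\xi$ lies outside $\Theta$ exactly when $\max_\lambda(c_\lambda+\lambda(\xi^+))$ is attained by a single $\lambda$, and that $\lambda$ is a character of $G$.*

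(c) *For semisimple $G$, the tropical limits of hypersurfaces are exactly the complements of the open convex $\operatorname{Ad}K$-invariant sets. Algebraic hypersurfaces suffice. Those of bounded degree give exactly the finite unions of sets $\{\lambda(\xi^+)\ge c\}$, with $\lambda\ne0$ a dominant weight and $c\ge0$.*

## 2. Proof of Theorem A

We use Robinson's asymptotic valuation and the weight decomposition of Chow forms from [KSZ]. Step 4 is a version of the divisor computation behind balancing in toric bundles [Do, CMN].

Let $X$ be an effective $m$-cycle in projective space over an algebraically closed valued field of residue characteristic zero. The Chow variety is projective. So the normalized Chow form of $X$ reduces to the Chow form of an $m$-cycle $\operatorname{red}X$.

**Lemma 1.** *Reduction maps the points of $|X|$ onto the points of $|\operatorname{red}X|$.*

*Proof.* Incidence is a closed condition, so points reduce to points. Given $p\in|\operatorname{red}X|$, choose $m$ hyperplanes through $p$ that cut $|\operatorname{red}X|$ in a finite set. Lift them and substitute them into the Chow form of $X$. The result is a form in the last hyperplane with nonzero reduction. It is a product of linear factors corresponding to the intersection points on $X$. By unique factorization, one of these points reduces to $p$. ∎

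### Step 1. Two valuations

We may assume all $V_n$ are nonempty. Fix a nonprincipal ultrafilter and take all limits in $n$ along it. Then $\Theta$ and $\Psi$ consist of the limits of $\kappa(g_n)/s_n$ and $H_n(g_n)$, with $g_n\in V_n$.

Let $F$ be the ultrapower of $\mathbb C$, an algebraically closed field. For scalars or vectors $z$ over $F$, put
$$\nu(z)=\lim s_n^{-1}\log\|z_n\|\in[-\infty,\infty].$$
Then $\{\nu\le0\}$ is a valuation ring. Call its residue field $\Bbbk$ and its residue map $\operatorname{red}$. We have $\Bbbk=\Bbbk_{\mathbb R}(i)$, where the real closed field $\Bbbk_{\mathbb R}$ comes from real sequences.

The classes of bounded sequences form a valuation ring $\mathfrak o\subset\Bbbk$. Its residue map $\operatorname{st}:\mathfrak o\to\mathbb C$ takes the limit of a sequence.

For $w\in\mathbb R$ put $t^w=(e^{s_nw})_n\in F$. For $w\in\mathbb R^N$ define $t^w\in\mathbb T(F)$ coordinatewise.

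### Step 2. The complex

The closures of the $V_n$ in $\mathbb P(\mathbb C\oplus A)$ have bounded degree, so they define a cycle $\overline V$ over $F$. Its points in $A$ are the classes of sequences $g=(g_n)$ with $g_n\in V_n$.

Decompose its Chow form into $\mathbb T$-weight vectors $R_\chi$, so that $h^{-1}\overline V$ has Chow form $\sum\chi(h)R_\chi$ for $h\in\mathbb T$. Normalize so that the largest of the numbers $b_\chi=\nu(R_\chi)$ is $0$.

Let $I(w)$ be the set of $\chi$ maximizing $b_\chi+\chi(w)$. The level sets of $I$ are the relative interiors of the cells of a polyhedral decomposition of $\mathbb R^N$ with rational slopes. The number of cells is bounded in terms of $G$ and the degree.

For $w\in\sigma^\circ$, the cycle $\operatorname{red}(t^{-w}\overline V)$ has Chow form
$$\sum_{\chi\in I(w)}\operatorname{red}(t^{-b_\chi}R_\chi).$$
It therefore depends only on $\sigma$. Let $X_\sigma$ be its restriction to $A^\circ$. The formula shows that $X_\sigma$ is invariant under the subtorus $\mathbb T_\sigma$ parallel to $\sigma$.

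Suppose $w\in\tau^\circ$, $u\in\mathbb Z^N$, and $w+\varepsilon u\in\sigma^\circ$ for small $\varepsilon>0$. The same formula gives
$$X_\sigma=\lim_{z\to\infty}z^{-u}X_\tau ,\tag{2}$$
as a limit of a one-parameter family of cycles over $\Bbbk$. By Lemma 1, for every $w\in\sigma^\circ$,
$$|X_\sigma|=\{\operatorname{red}(t^{-w}g):\ g_n\in V_n,\ \nu(\pi_i(g))=w_i\text{ for all }i\}.\tag{3}$$

Let $\mathcal C$ consist of the cells with $X_\sigma\neq0$. It is a subcomplex by (2). The condition in (3) says that $\kappa(g_n)^+/s_n\to w$, so $\mathcal C$ lies in $\mathfrak a^+$.

The torus $\mathbb T_\sigma$ acts freely on $A^\circ$, so $X_\sigma/\mathbb T_\sigma$ is a cycle of dimension $m-\dim\sigma$. Let $\widetilde W_\sigma$ be its push-forward to $\mathbf P$. That is, each component contributes the closure of its image, multiplied by its degree over that image. It contributes zero if the dimension drops. Define
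$$W_\sigma=\operatorname{st}\widetilde W_\sigma .$$

### Step 3. Leading terms

Write $g_n=k_ne^{a_n}l_n$ with $k_n,l_n\in K$ and $a_n\in\mathfrak a^+$. Suppose $k_n\to k$, $l_n\to l$ and $a_n/s_n\to a\in\sigma^\circ$. Then
$$\kappa(g_n)/s_n\to\operatorname{Ad}(k)a,\qquad H_n(g_n)\to ke^al .$$
On $\ker\Pi_i^\sigma$, the operator $e^{-s_n\lambda_i(a)}\pi_i(e^{a_n})$ is exponentially small. So $x=\operatorname{red}(t^{-a}g)$ has components
$$x_i=\operatorname{red}\big(e^{-s_n\lambda_i(a)}\pi_i(k_ne^{a_n})\,\Pi_i^\sigma\,\pi_i(l_n)\big).\tag{4}$$
For each $n$, the matrices on the right define a point of $Y_\sigma$ lying over $k_nP_\sigma$. Hence $q(x)\in Y_\sigma(\Bbbk)$ and $p_\sigma(\operatorname{st}q(x))=kP_\sigma$.

By (3), $W_\sigma$ is supported on $Y_\sigma$, and for $a\in\sigma^\circ$,
$$\{kP_\sigma:\operatorname{Ad}(k)a\in\Theta\}=p_\sigma\big(\operatorname{st}q(|X_\sigma|)\big).\tag{5}$$

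### Step 4. Balancing over $\Bbbk$

Fix $\tau\in\mathcal C$. Its star in the decomposition of $\mathbb R^N$ is a complete fan for $\mathbb T/\mathbb T_\tau$. It compactifies $A^\circ/\mathbb T_\tau$ to a toric variety bundle, proper over $\mathbf P$.

The strata are $O_\sigma=A^\circ/\mathbb T_\sigma$ for $\sigma\supseteq\tau$. We choose signs so that $z^ux$ tends to a point of $O_\sigma$ as $z\to\infty$ when $u$ is as in (2). Let $Z$ be the closure of the cycle $X_\tau/\mathbb T_\tau$. We need two facts.

*(i) $|Z|\cap O_\sigma\subset|X_\sigma|/\mathbb T_\sigma$.*

A point $p$ on the left is the limit at $z=\infty$ of a formal arc $\gamma(z)$ in $|X_\tau|/\mathbb T_\tau$. Trivialize the bundle locally. Then $\gamma=z^u\gamma_0$, with $u$ as in (2) and $\gamma_0(\infty)\in A^\circ/\mathbb T_\tau$. By (2), $\gamma_0(\infty)\in|X_\sigma|/\mathbb T_\tau$. Its image in $O_\sigma$ is $p$.

*(ii) If $\dim\sigma=\dim\tau+1$, then $O_\sigma\cdot Z=X_\sigma/\mathbb T_\sigma$ as cycles on $O_\sigma$.*

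Put $u=u_{\sigma/\tau}$. The map $(x,\zeta)\mapsto\zeta^{-u}x$ extends to a smooth surjection $O_\tau\times\mathbb A^1\to O_\tau\cup O_\sigma$. It pulls the divisor $O_\sigma$ back to $\{\zeta=0\}$. It pulls $Z$ back to the closure of the family $\zeta^uX_\tau/\mathbb T_\tau$. Flat pull-back commutes with intersection with a Cartier divisor, so (2) gives (ii).

Now let $\chi$ be constant on $\tau$. The tautological section $\bigotimes x_i^{-\chi_i}$ of $q^*\mathcal O(\chi)$ descends to $O_\tau$, where it has no zeros or poles. Its order along the divisor $O_\sigma$ is $\chi(u_{\sigma/\tau})$. By (i), the deeper strata meet $Z$ in codimension at least two. So by (ii), the divisor of this section on $Z$ is
$$\sum_\sigma\chi(u_{\sigma/\tau})\,\overline{X_\sigma/\mathbb T_\sigma}.$$
Pushing forward proves (1) for the cycles $\widetilde W_\sigma$, in the Chow group of $\widetilde S_\tau:=\overline{q(|X_\tau|)}$.

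We also have
$$\widetilde S_\tau=\bigcup_{\sigma\supseteq\tau}|\widetilde W_\sigma|.\tag{6}$$
The inclusion $\supset$ follows from (2). For the converse, take a component of $Z$. If it is generically finite over its image in $\mathbf P$, that image lies in $|\widetilde W_\tau|$.

Otherwise all its fibres are complete and of positive dimension. Such a fibre cannot lie in an affine torus, so it meets the boundary. By (i), the image then lies in $\bigcup_{\sigma\supsetneq\tau}\widetilde S_\sigma$. Descending induction on $\tau$ proves (6).

### Step 5. Specializing to $\mathbb C$

By Lemma 1 and (6), $S_\tau=\operatorname{st}\widetilde S_\tau$. In particular $S_\tau\neq\emptyset$.

Choose a finitely generated $\mathbb C$-algebra $\Lambda\subset\mathfrak o$ containing the coefficients of the normalized Chow forms of all $\widetilde W_\sigma$. Enlarge it so that the rational equivalences of Step 4 are defined over its fraction field. We obtain cycles $W_\sigma(b)$ depending continuously on the complex points $b$ of the irreducible variety $\operatorname{Spec}\Lambda$. At the point $b_0=\operatorname{st}|_\Lambda$ they are the $W_\sigma$.

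These cycles satisfy (1) for $b$ in a dense Zariski open set. Let $b\to b_0$ within that set. The cycles converge as currents. For $\sigma\supseteq\tau$, their supports eventually lie in a neighbourhood of $S_\tau$ that deformation retracts onto $S_\tau$. Pairing with closed forms on this neighbourhood and passing to the limit proves (1) for the $W_\sigma$. So $(\mathcal C,W)$ is a floor complex.

Let $S'$ be an irreducible component of $\widetilde S_\tau$. The constructible set $q(|X_\tau|)$ contains $S'\smallsetminus S''$ for some proper closed subset $S''$. By Lemma 1, $\operatorname{st}S'$ has pure dimension $\dim S'$, while $\operatorname{st}S''$ has smaller dimension. So $\operatorname{st}q(|X_\tau|)$ is dense in $S_\tau$ in the Euclidean topology.

The left side of (5) is closed. Hence for $a\in\tau^\circ$ it equals $p_\tau(S_\tau)$. This is the formula for $\Theta$.

### Step 6. Phases

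The map $[k,l]\mapsto(\pi_i(k)\Pi_i^\sigma\pi_i(l))_i$ embeds $K\times_{K_\sigma}K$ in $A$. To see this, suppose $\pi_i(k)\Pi_i^\sigma\pi_i(l)=\Pi_i^\sigma$ for all $i$. Comparing images and kernels gives $k,l\in K_\sigma$. Then $kl$ acts trivially on the images of all $\Pi_i^\sigma$. It is conjugate in $K_\sigma$ to an element of $T$ on which every $\lambda_i$ is trivial. So $kl=1$.

For $x\in A(\Bbbk)$, let $\operatorname{pol}(x)$ be the tuple of partial isometries in the polar decompositions of the $x_i$. This map is semialgebraic over $\Bbbk_{\mathbb R}$. For $x$ as in (4),
$$\operatorname{st}\operatorname{pol}(x)=(\pi_i(k)\Pi_i^\sigma\pi_i(l))_i .$$
By (3), the formula for $\Psi$ holds with $\Phi_\sigma=\operatorname{st}\operatorname{pol}(|X_\sigma|)$. This set is compact because $\Psi$ is closed.

The map $\operatorname{pol}$ is constant on orbits of the positive real part of $\mathbb T_\sigma$. So $\operatorname{pol}(|X_\sigma|)$ has dimension at most $2m-\dim\sigma$. Finally, over a real closed extension of $\mathbb R$, the standard part of a semialgebraic set bounded by a real number is semialgebraic, of no greater dimension [Br, vdD]. ∎

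## 3. Proof of Theorem B

**Necessity.** Apply Theorem A. The set $\Theta$ is a finite union of spheres, radial segments or rays, and points.

Let $v$ be a vertex and $Z$ a connected component of $S_v$. By (1), the outgoing edge weight in $Z$ equals the incoming edge weight in $Z$ plus $2\deg(W_v|_Z)$. Since $Z$ is nonempty, one of these three nonnegative numbers is positive. So the outgoing weight is positive.

The set $p_v(Z)$ is a point or a whole sphere. Hence from any of its points one can reach an outgoing segment without changing the radius. This gives condition 2 and excludes isolated points.

**Sufficiency.** Use polar coordinates $(r,p)$, with $p\in\mathbb P^1$. Take radii and directions
$$0\le r_0\le r_1<\dots<r_k<r_{k+1}=\infty,\qquad p_0,\dots,p_k,$$
with $k\ge0$, $r_0<\infty$, $r_1>0$ and $p_j\ne p_{j-1}$. The corresponding *chain* is the union of the segments $[r_j,r_{j+1}]\times\{p_j\}$, the last being a ray, and the spheres of radii $r_1,\dots,r_k$.

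By condition 2, every maximal radial segment of $\Theta$ is infinite or ends on a sphere of $\Theta$. Also, every sphere of $\Theta$ has an outgoing segment. So $\Theta$ is a finite union of chains; to start a chain at a sphere, take $r_0=r_1$.

We first realize one chain by a curve in $\mathrm{SL}_2$. In this section put $t=e^{s_n/2}$. The rescaled radius of $g$ is $\log_t\|g\|$. When $\|g\|\to\infty$, the limiting direction is the image of the rank one matrix $\lim g/\|g\|$.

Take an orthonormal basis whose first vector spans $p_0$. Let $N_j$ be a nilpotent matrix with image and kernel $p_j$. Define
$$g_0(z)=\begin{pmatrix}t^{r_0}&z\\0&t^{-r_0}\end{pmatrix},\qquad g_j(z)=(1+t^{-b_j}zN_j)\,g_{j-1}(z),$$
$$\phi_0(x)=\max(r_0,x),\qquad \phi_j(x)=\phi_{j-1}(x)+\max(0,x-b_j),$$
where $b_j$ is the largest solution of $\phi_{j-1}(b_j)=r_j$. The $b_j$ increase strictly.

Suppose $\log_t|z_n|\to x\in[-\infty,\infty]$. We claim that $g_j(z_n)$ has limiting radius $\phi_j(x)$, and has direction $p_j$ if $x>b_j$. For $g_0$ the radius is $\phi_0(x)$, and the direction is $p_0$ whenever this radius is positive.

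For the induction step, put $\zeta_n=t^{-b_j}z_n$. If $x<b_j$, the new factor tends to the identity and changes nothing. If $x\ge b_j$, then along a subsequence $g_{j-1}/\|g_{j-1}\|$ tends to a rank one matrix $B$ with image $p_{j-1}$. There are two cases.

- If $\zeta_n\to\zeta\in\mathbb C$, then $g_j/\|g_{j-1}\|\to(1+\zeta N_j)B$.
- If $\zeta_n\to\infty$, then $g_j/(\zeta_n\|g_{j-1}\|)\to N_jB\neq0$, which has image $p_j$.

This proves the claim. As $\zeta$ varies, the first case gives every direction other than $p_j$ at radius $r_j$. So the curves $g_k(\mathbb C)$, of degree at most $k+1$, have the chain as their tropical limit.

Do this for each chain of $\Theta$. For each $n$ we get finitely many maps $\mathbb P^1\to\mathbb P^3$, each sending $\infty$ into $Q\cong\mathbb P^1\times\mathbb P^1$. Attach them at $\infty$ to distinct points of one more copy of $\mathbb P^1$. Map that copy into $Q$ by Lagrange interpolation.

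The result is a nodal genus zero map of bounded degree. Every such map to $\mathbb P^3$ is a limit of maps from $\mathbb P^1$ of the same degree [FP]. The added component misses $G=\mathbb P^3\smallsetminus Q$. So sufficiently close smoothings, one for each $n$, have tropical limit $\Theta$. ∎

## 4. Proof of Theorem C

**(a)** We use a Ronkin function, as suggested in [PS]; compare [DK].

Suppose the complement $\Omega$ of the amoeba of $V$ is nonempty. Then $\mathcal O(V)$ is trivial on some coset $gK$, which is a deformation retract of $G$. Since $G$ is Stein, $V$ is the divisor of a holomorphic function $f$. Put
$$\mathcal N(g)=\int_K\log|f(gk)|\,dk .$$

This function is plurisubharmonic and right $K$-invariant. For $\xi\in\mathfrak p$, the function $z\mapsto\mathcal N(ge^{z\xi})$ is subharmonic and independent of $\operatorname{Im}z$. So it is convex or identically $-\infty$. Every point lies on a geodesic meeting $\Omega$, where $\mathcal N$ is finite. Hence $\mathcal N$ is finite and geodesically convex on $G/K$.

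Over a component $\Omega'$ of $\Omega$, the function $\mathcal N$ is pluriharmonic, hence affine along geodesics. Its gradient there is parallel, so it lies in the kernel of the Ricci tensor. It is therefore a constant vector tangent to the Euclidean factor of $G/K$.

Thus $\mathcal N-\ell$ is constant on $\Omega'$, where $\ell$ is a real linear combination of the functions $\log|\chi|$ for characters $\chi$ of $G$. By convexity, $\Omega'$ lies in the interior $U$ of the minimum set of $\mathcal N-\ell$. The set $U$ is convex.

Over $U$ we have $dd^c\mathcal N=0$. By the Poincaré–Lelong formula, $dd^c\mathcal N$ is a positive multiple of the average of the currents of integration over the translates $Vk$. These currents have equal mass over $U$ for a right-invariant Hermitian metric. So that mass is zero, and $U\subset\Omega$. Hence $\Omega'=U$.

For semisimple $G$ we always have $\ell=0$, so there is only one component.

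For the rest we need Laurent expansions on $G$.

**Lemma 2.** *Let $\Omega\subset G/K$ be open and connected, and let $h$ be holomorphic on $\kappa^{-1}(\Omega)$. There are constant matrices $M_\lambda$ with*
$$\int_K h(xk)\,\pi_\lambda(k)^{-1}dk=M_\lambda\pi_\lambda(x)\qquad\text{for }x\in\kappa^{-1}(\Omega).$$
*Moreover, $h$ is a locally uniform limit of regular functions on $G$.*

*Proof.* The function $x\mapsto\int_K h(xk)\pi_\lambda(xk)^{-1}dk$ is holomorphic and right $K$-invariant. It is constant, since $\operatorname{Lie}K$ spans $\operatorname{Lie}G$ over $\mathbb C$.

It follows that $\int_K h(xk)\varphi(k)\,dk$ is regular in $x$ for every $K$-finite function $\varphi$. Let $\varphi$ run through a $K$-finite approximate identity. ∎

**(b)** Let $\Omega_n$ be the complement of the amoeba of $V_n$. The complement of the limit is
$$\Omega=\bigcup_j\operatorname{int}\bigcap_{n\ge j}\Omega_n,$$
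which is convex by (a). Also $\kappa^{-1}(\Omega_n)=\bigcap_{k\in K}(G\smallsetminus V_n)k$.

In a Stein manifold, locally pseudoconvex open sets are Stein (Docquier–Grauert). So interiors of intersections of Stein open sets are Stein, and so are increasing unions. Hence $\kappa^{-1}(\Omega)$ is Stein.

Conversely, let $\Omega$ be connected with $\kappa^{-1}(\Omega)$ Stein. By Lemma 2, $\kappa^{-1}(\Omega)$ is Runge in $G$. So it contains the $\mathcal O(G)$-hull of each of its compact subsets $L$. For $p\notin\kappa^{-1}(\Omega)$ there is therefore a nonconstant regular function $f$ with $f(p)=1$ and $|f|<1$ on $L$. The hypersurface $\{f=1\}$ contains $p$ and misses $L$.

Let $V_n$ be a union of such hypersurfaces through the first $n$ points of a dense sequence in $G\smallsetminus\kappa^{-1}(\Omega)$, all missing the $n$-th set of a compact exhaustion of $\kappa^{-1}(\Omega)$. The amoebas converge to the complement of $\Omega$.

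**(c)** This is a case of the Levi form criterion of Fels [Fe], and we include the computation.

Move a boundary point to the origin by a left translation. Let $\varphi$ be a local defining function with unit gradient there. Identify $\mathfrak p$ with $\mathbb R^3$ using the halved Pauli matrices. They are orthonormal for the metric of curvature $-1$, and $i[X,Y]=-X\times Y$.

For $X,Y\in\mathfrak p$ and $z=x+iy$, the Campbell–Hausdorff formula gives
$$\kappa\big(e^{z(X+iY)}\big)=xX-yY+\tfrac12|z|^2\,X\times Y+O(|z|^3).$$
The vector $X+iY$ is complex tangent to the boundary of $\kappa^{-1}(\Omega)$ exactly when $X,Y\in\ker d\varphi$. Apply $\varphi$ and take the Laplacian in $z$. In principal directions, the Levi form is a positive multiple of
$$k_1(X_1^2+Y_1^2)+k_2(X_2^2+Y_2^2)+2(X_1Y_2-X_2Y_1).$$
This form is nonnegative exactly when $k_1,k_2>0$ and $k_1k_2\ge1$. Levi's criterion and the Docquier–Grauert theorem finish the proof. ∎

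## 5. Proof of Theorem D

Fix an invariant inner product on $\mathfrak p$. Let $d_\lambda$ be the dimension of $\pi_\lambda$, and $v_\lambda$ a unit highest weight vector.

**Lemma 3.** *For every nonempty open $U\subset K$ there is a constant $C$ such that, for all $\lambda$ and all matrices $M$,*
$$\|M\|_{HS}\le\sqrt{d_\lambda}\,e^{C|\lambda|}\sup_{k\in U}\|M\pi_\lambda(k)v_\lambda\| .$$

*Proof.* The group $K$ is compact and connected. So some product map $S_1\times\dots\times S_r\to K$ of circle subgroups is onto. The preimage of $U$ contains a product of arcs.

The pull-back of $M\pi_\lambda(k)v_\lambda$ is a trigonometric polynomial of degree $O(|\lambda|)$ in each variable. By the Bernstein–Walsh inequality, the supremum of a trigonometric polynomial of degree $d$ is at most $e^{O(d)}$ times its supremum on a fixed arc. Apply this one variable at a time. Then use Schur's relation
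$$\|M\|_{HS}^2=d_\lambda\int_K\|M\pi_\lambda(k)v_\lambda\|^2dk.\qquad∎$$

Let $\Omega_n$ be the complement of $\kappa(V_n)$, and let $\Omega_\infty=\mathfrak p\smallsetminus\Theta$. Every compact subset of $\Omega_\infty$ lies in $\Omega_n/s_n$ for large $n$.

**(a)** Let $\xi=\operatorname{Ad}(k_0)a\in\Omega_\infty$, with $a\in\mathfrak a^+$. Put
$$L=a+\{b\in\mathfrak a^+:|b|\le\varepsilon\}.$$
Then $\max_L\lambda=\lambda(a)+\varepsilon|\lambda|$ for every dominant $\lambda$.

Take $\varepsilon$ small and a small neighbourhood $U$ of $k_0$. For large $n$, the set $s_n\operatorname{Ad}(\overline U)L$ lies in one component $\Omega'$ of $\Omega_n$. Write $V_n=\{f_n=0\}$ as in §4, and apply Lemma 2 to $1/f_n$ over $\Omega'$.

Evaluate the identity of Lemma 2 on $v_\lambda$, at the points $x=ke^{s_nb}$ with $k\in U$ and $b\in L$. By Lemma 3,
$$\|M_\lambda\|_{HS}\le B_n\sqrt{d_\lambda}\,\exp\big(C|\lambda|-s_n\lambda(a)-s_n\varepsilon|\lambda|\big),$$
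where $B_n$ does not depend on $\lambda$ and $C$ does not depend on $n$.

Consider the set
$$D=\{\eta\in\mathfrak p:\ \lambda(\eta^+)<\lambda(a)+\tfrac\varepsilon2|\lambda|\ \text{ for all real dominant }\lambda\ne0\}.$$
It is open, convex and $K$-invariant, and it contains $\xi$.

The dimensions $d_\lambda$ grow polynomially. So once $s_n\varepsilon>2C$, the series
$$h(g)=\sum_\lambda d_\lambda\operatorname{tr}(M_\lambda\pi_\lambda(g))$$
converges normally on the connected set $\kappa^{-1}(s_nD)$. By the Peter–Weyl theorem, $h=1/f_n$ over $s_nD\cap\Omega'\neq\emptyset$. Hence $hf_n=1$ on all of $\kappa^{-1}(s_nD)$. Thus $D\subset\Omega_\infty$. In particular:

$(*)$ If $\xi\in\Omega_\infty$ and $\lambda(\eta^+)\le\lambda(\xi^+)$ for all dominant $\lambda$, then $\eta\in\Omega_\infty$.

This proves invariance.

Now let $\xi_0,\xi_1$ lie in one component of $\Omega_\infty$, and put $a_j=\xi_j^+$. Let $B\subset\mathfrak a$ be a small closed ball about $0$. For large $n$, both sets $s_n\operatorname{Ad}(K)(a_j+B)$ lie in one component of $\Omega_n$.

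Straight segments in $\operatorname{Ad}(k)\mathfrak a$ are geodesics. So by Theorem C(a), that component contains $s_n\operatorname{Ad}(K)([a_0,a_1]+B)$. Hence $[a_0,a_1]\subset\Omega_\infty$. By $(*)$ and the convexity of $\xi\mapsto\lambda(\xi^+)$, we get $[\xi_0,\xi_1]\subset\Omega_\infty$.

**(b)** It suffices to identify every subsequential limit. Suppose a single character attains the maximum at $\xi$. Its term then dominates $f_n$ over $s_n$ times a neighbourhood of $\xi$. So $\xi\in\Omega_\infty$.

Conversely, let $B\subset\Omega_\infty$ be a closed ball about $\operatorname{Ad}(k_0)a_0$, with $a_0\in\mathfrak a^+$. Take a generic $a$ near $a_0$ in the interior of $\mathfrak a^+$. A single weight $\lambda$ attains the maximum at $a$.

Along a subsequence, $M_{n,\lambda}/\|M_{n,\lambda}\|\to M\ne0$. Choose $k$ near $k_0$ with $M\pi_\lambda(k)v_\lambda\neq0$. Let $\Pi$ be the orthogonal projector onto $\mathbb Cv_\lambda$. Locally uniformly in $y\in G$,
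$$\frac{f_n(ke^{s_na}y)}{\|M_{n,\lambda}\|e^{s_n\lambda(a)}}\longrightarrow\operatorname{tr}\big(M\pi_\lambda(k)\Pi\,\pi_\lambda(y)\big).$$
The limit is a nonzero matrix coefficient of $\pi_\lambda$.

The identification $G/K\to\mathfrak p$ is $1$-Lipschitz, by nonpositive curvature. So $\kappa(ke^{s_na}y)/s_n\to\operatorname{Ad}(k)a\in\operatorname{int}B$, locally uniformly in $y$. By Hurwitz's theorem, the matrix coefficient has no zeros. By Rosenlicht's theorem, a nowhere vanishing regular function on $G$ is a multiple of a character. So $\lambda$ is a character.

For large $n$, on the fibre over $s_n\operatorname{Ad}(k)a$, the function $f_n$ is homotopic to $\lambda$ as a map to $\mathbb C^\times$. It has no zeros over $s_nB$, and distinct characters are not homotopic. So $\lambda$ does not depend on $a$. By continuity, it attains the maximum on a neighbourhood of $a_0$ in $\mathfrak a^+$.

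If $\lambda'$ also attains the maximum at $a_0$, then $\lambda'-\lambda$ is a dominant weight that is nonpositive on $\mathfrak a^+$. Hence $\lambda'=\lambda$.

**(c)** By (a), every component of $\Omega_\infty$ is convex and $K$-invariant. Averaging over $K$ shows that it contains $0$. So there is at most one component.

In bounded degree, Theorem A and invariance show that $\Theta\cap\mathfrak a$ is a finite union of polyhedra with rational slopes. So $\Omega_\infty\cap\mathfrak a$ is empty or is the interior of a Weyl-invariant polyhedron with rational slopes. This gives the stated form.

Conversely, by (b) the equation $1+e^{-cs_n}\operatorname{tr}\pi_\lambda(g)=0$ realizes $\{\lambda(\xi^+)\ge c\}$. Products of such equations realize finite unions. The case $c=0$ gives $\Theta=\mathfrak p$.

By a diagonal argument, any limit of realizable sets is realizable, with unbounded degree allowed. Let $\Omega\neq\emptyset$ be open, convex, invariant and bounded. Its support function $\psi(\lambda)=\sup_{\xi\in\Omega}\lambda(\xi^+)$ is continuous. So $\mathfrak p\smallsetminus\Omega$ is the closure of the countable union of the sets $\{\lambda(\xi^+)\ge\psi(\lambda)\}$ over integral dominant $\lambda\ne0$. It is therefore realizable. For unbounded $\Omega$, intersect with growing balls and pass to the limit. ∎
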